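\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{mathrsfs}
\let\mathcal\mathscr

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\PA{{\widehat A}}
\def\wX{{\widetilde X}}
\def\wF{{\widetilde F}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{theAlph}{Theorem}
\renewcommand{\thetheAlph}{\Alph{theAlph}}
\newtheorem{corAlph}[theAlph]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}
\newtheorem{sett}[lemm]{Setting}

\begin{document}
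\title[Pluricanonical maps of iterated fibrations]{On the pluricanonical maps of iterated fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if a variety of general type is an iterated fibration in curves of positive genus, then its $m$-th canonical map is birational for $m\geq 251$, whatever its dimension.
More generally, for a large class of iterated fibrations we give a bound that does not depend on the number of fibrations.
\end{abstract}

\maketitle

\section{Introduction}
The $m$-th canonical map of an $n$-dimensional variety of general type is birational as soon as $m$ exceeds a constant depending on $n$ \cite{HM,Ta,Ts}.
This constant grows at least doubly exponentially \cite{ETW}, so one would like to know for which varieties the dimension plays no role.

The basic case is that of maximal Albanese dimension.
After work of Chen and Hacon \cite{CH1}, it was shown by Jiang, Lahoz and Tirabassi \cite{JLT} that the tricanonical map is then birational.
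Jiang and Sun \cite{JS} and Sun \cite{Su} obtained the bounds $4$ and $6$ when the Albanese fibres are curves and surfaces.
There are also general criteria to pass from a fibre to the total space \cite{K1,CH2,J2}.
For a fibration over an abelian variety they cost a few multiples of the canonical divisor, so that iterating them gives a bound that grows with the number of fibrations.

We show that this growth can be avoided.
A {\em tower} on a variety $B$ is a sequence of fibrations
\begin{equation*}
B=B_\ell\rightarrow B_{\ell-1}\rightarrow\cdots\rightarrow B_0=\Spec\C,
\end{equation*}
considered up to birational equivalence. Its $j$-th {\em step} is the very general fibre of $B_j\to B_{j-1}$.
We impose no condition on the singular fibres.
Theorems \ref{thm:elliptic} and \ref{thm:general} together give the following result.

\begin{theAlph}\label{thmA}
For every $d\geq 1$ there is an integer $m(d)$ with the following property.
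Let $X$ be a smooth projective variety of general type, with a dominant generically finite rational map to a variety $B$.
Assume that $B$ has a tower in which every step is one of the following:
\begin{itemize}
\item[(i)] a variety of general type of dimension at most $d$;
\item[(ii)] a variety of general type and maximal Albanese dimension;
\item[(iii)] an abelian variety of dimension at most $d$, all of whose finite groups of automorphisms are solvable;
\item[(iv)] a constant abelian variety $A$, that is, the generic fibre is birational to a torsor under $A$.
\end{itemize}
Then $|mK_X+L|$ induces a birational map for every $m\geq m(d)$ and every pseudo-effective line bundle $L$.
Moreover, one can take $m(1)=251$.
\end{theAlph}

The length of the tower and the dimensions of the steps (ii) and (iv) are arbitrary.
The solvability in (iii) is automatic in dimension at most two, and we deduce:

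\begin{corAlph}\label{corB}
Let $X$ be a smooth projective variety of general type.
\begin{enumerate}
\item If $X$ has a tower whose steps are curves of positive genus, then $|mK_X|$ is birational for $m\geq 251$.
\item If $X$ has a tower whose steps are curves of positive genus, irregular non-ruled surfaces, or surfaces of general type, then $|mK_X|$ is birational for $m\geq m(2)$.
\end{enumerate}
\end{corAlph}

Towers of curves were considered from the point of view of moduli in \cite{Ab}.
Rational steps cannot be allowed: every variety is generically finite over $(\mathbf P^1)^n$, so \cite{ETW} would give counterexamples.
The same examples show that the dimension must be bounded in (i).
On the other hand, our constants are surely far from optimal, and we fall short of treating all towers with steps of maximal Albanese dimension (see Remark \ref{rem:limits}).

A step of general type causes no loss (Lemma \ref{lem:restriction}), so the difficulty lies in the abelian steps, which we handle all at once.
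We write $K_X$ as a sum of pseudo-effective line bundles $\Delta_j$, one for each step, and show that the modular forms of an abelian step give sections of a bounded multiple of its own $\Delta_j$ (Lemmas \ref{lem:psef} and \ref{lem:modular}).
Extracting roots makes all the abelian steps constant along the fibres of one fibration with base of general type.
The branch divisor of this cover is bounded by a fixed multiple of $\sum\Delta_j=K_X$, although its degree can be exponential in $\dim X$.
We then return to $X$ by a descent lemma for solvable covers, which depends on the branch divisor and the derived length, but not on the degree (Lemma \ref{lem:descent}).

\subsection*{Notation}
We work over $\C$.
A fibration is a surjective morphism with connected fibres between smooth projective varieties.
A point is regarded as a variety of general type with birational pluricanonical maps.
Automorphisms of abelian varieties fix the origin, and $\PA$ is the dual of $A$.
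A coherent sheaf $\cF$ on $A$ is $IT^0$ if $H^i(A,\cF\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\PA$.
If $\cF\ne0$ is $IT^0$, then $h^0(\cF\otimes\alpha)$ is a positive constant, and finitely many of the maps $H^0(\cF\otimes\alpha)\otimes\alpha^{-1}\to\cF$ are jointly surjective \cite[Prop.~2.13]{PP}.
We use repeatedly that very general fibres and generically finite covers of a variety of general type are of general type.

\section{Preliminaries}
We first check that our hypotheses pass to covers and to very general subvarieties.

\begin{defi}
For $d\geq 0$, a {\em $d$-tower} is a tower in which every step either has maximal Albanese dimension, or is of general type and has dimension at most $d$.
\end{defi}

\begin{lemm}\label{lem:heredity}
Let $B$ have a $d$-tower.
There is a countable union $\Sigma\subset B$ of proper closed subsets with the following property.
Let $W\to B$ be generically finite onto its image, and assume that the image is not contained in $\Sigma$.
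Then the Stein factorizations $W_j$ of the maps $W\to B_j$ form a $d$-tower on $W$.
Its $j$-th step is of general type (resp.\ of maximal Albanese dimension) if that of $B$ is.
\end{lemm}

\begin{proof}
Suppose that the $j$-th step is of general type.
The subvarieties of fibres of $B_j\to B_{j-1}$ that are not of general type move in countably many families, none of which dominates $B_j$, by easy addition.
Let $\Sigma$ contain the preimages of the closures of the loci that they sweep out.
If the $j$-th step has maximal Albanese dimension, let $\Sigma$ contain the preimage of a proper closed subset of $B_j$ outside which the fibres are smooth and their cotangent spaces are generated by global $1$-forms.
The lemma follows, because a very general fibre of $W_j\to W_{j-1}$ is generically finite over a subvariety of a fibre of $B_j\to B_{j-1}$ that is not contained in these loci.
\end{proof}

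The next lemma is well known (compare \cite{PS}).

\begin{lemm}\label{lem:IT0}
Let $(X,\Delta)$ be a projective klt pair with $X$ smooth and $K_X+\Delta$ big, and let $f:X\to A$ be a morphism to an abelian variety.
If $M$ is a line bundle with $M\sim_\Q m(K_X+\Delta)$ and $m\geq2$, then $f_*M$ is $IT^0$.
\end{lemm}

\begin{proof}
By \cite{BCHM}, the pair has a $\Q$-factorial minimal model $(X',\Delta')$.
Since $X'$ has rational singularities, $f$ induces a morphism $f':X'\to A$.
We have $f_*M=f'_*\cO_{X'}(M')$, where $M'$ is the strict transform of a divisor of $M$.
Now $M'-K_{X'}-\Delta'$ is nef and big, and the absolute and relative Kawamata--Viehweg vanishing theorems give the result.
\end{proof}

We will apply the following lemma only once for each variety.
It is a variant of \cite[Thm.~2.8]{CH2}, and the use of three factors goes back to the Lefschetz theorem on theta functions.

\begin{lemm}\label{lem:albanese}
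Let $X$ be smooth, projective and of general type, and let $f:X\to A$ be a morphism to an abelian variety.
Let $W$ be a component of a general fibre of $X\to f(X)$.
If $|mK_W|$ is birational and $|kK_W|\neq\emptyset$ for some $m,k\geq2$, then $|(m+2k)K_X|$ is birational.
\end{lemm}

\begin{proof}
Put $k_1=m$ and $k_2=k_3=k$.
The sheaves $f_*\omega_X^{k_i}$ are non-zero and $IT^0$.
Hence the spaces $H^0(X,\omega_X^{k_i}\otimes f^*\alpha)$ are the fibres of a vector bundle $\cE_i$ on $\PA$.
Evaluation at $x\in X$ gives, up to a scalar, a map $e_i(x):\cE_i\to\cP_{f(x)}$, where $\cP$ is the Poincar\'e bundle.
Choose a dense open set $U\subset X$ on which all the $e_i(x)$ are non-zero, and on which $f_*\omega_X^m$ separates points lying in the same fibre of $f$.

Let $x\neq y$ be points of $U$.
We multiply sections twisted by $\alpha$, $\beta$ and $-\alpha-\beta$, for general $\alpha,\beta\in\PA$.
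This shows first that $x$ and $y$ are not base points of $|(m+2k)K_X|$.
If this system does not separate them, it shows also that $e_i(y)=\varphi_i\,e_i(x)$ for non-zero rational sections $\varphi_i$ of $\cP_{f(y)-f(x)}$, and that $\varphi_1(\alpha)\varphi_2(\beta)\varphi_3(-\alpha-\beta)$ has neither zeros nor poles on $\PA\times\PA$.
The divisors of the three factors have no common component, so $\dv(\varphi_1)=0$.
Thus $f(x)=f(y)$ and $\varphi_1$ is constant.
The images of all the spaces $H^0(X,\omega_X^m\otimes f^*\alpha)$ in $\omega^m_X|_x\oplus\omega^m_X|_y$ therefore lie in one line.
But these spaces together generate $f_*\omega_X^m$, a contradiction.
\end{proof}

\section{Restriction to a fibre and descent along solvable covers}
For $d\geq1$, fix $r_d$ such that $|r_dK_Y|$ is birational for every $Y$ of general type and dimension at most $d$.
We set
\begin{equation*}
e_0=7,\quad \nu_0=1,\qquad e_d=\nu_d=\max\{7,(d+1)r_d+2\}\quad(d\geq1).
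\end{equation*}
The first lemma follows the method of \cite{K1}, \cite{J1} and \cite[\S3]{JLT}.

\begin{lemm}\label{lem:restriction}
Let $f:X\to Y$ be a fibration, where $Y$ is of general type and either has maximal Albanese dimension or has dimension at most $d$.
Let $(X,\Delta)$ be klt with $K_X+\Delta$ big, and let $M\sim_\Q m(K_X+\Delta)$ be a line bundle, with $m\geq e_d$.
Then the restriction
\begin{equation*}
H^0(X,M)\longrightarrow H^0(X_y,M)\oplus H^0(X_{y'},M)
\end{equation*}
is surjective for all $y\neq y'$ in a dense open subset of $Y$.
In particular, if $M$ has a section (resp.\ induces a birational map) on a general fibre, then the same holds on $X$.
\end{lemm}

\begin{proof}
Put $(r,c)=(3,2)$ if $Y$ has maximal Albanese dimension, and $(r,c)=(r_d,dr_d)$ otherwise.
The system $|rK_Y|$ is birational; in the first case this is \cite[Thm.~A]{JLT}.
We may assume that $H^0(X_y,M)\ne0$ for general $y$.

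We modify $Y$ so that the moving part of $|rK_Y|$ is free.
By flattening, we may then replace $f$ by a birational model on which every $f$-exceptional divisor is exceptional over the original $X$.
The new boundary is defined by rounding up the discrepancies, and $M$ is replaced by its pull-back plus $m$ times the resulting effective exceptional divisor.
The spaces of sections do not change, even if we add to $M$ an effective $f$-exceptional divisor.

Let $N=M-(r+c)f^*K_Y$. Then $N-K_X-\Delta$ is $\Q$-linearly equivalent to
\begin{equation*}
P=(m-1)(K_{X/Y}+\Delta)+t\,f^*K_Y,\qquad t=m-1-r-c\geq1.
\end{equation*}
For $k$ sufficiently divisible, $\cF=f_*\cO_X(km(K_{X/Y}+\Delta))$ is weakly positive (\cite{Vi}, \cite[Thm.~4.13]{Ca}, \cite[Thm.~1.1]{Fu}).
This means that for every $a>0$ and every ample $H$ there is $b>0$ such that $(S^{ab}\cF)^{**}\otimes H^b$ is generically generated.
Since $K_Y$ is big, taking $a$ large gives an effective $f$-exceptional divisor $E$ and an integer $p$ with the following property.
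The restriction of $|p(P+E-\frac12f^*K_Y)|$ to a general fibre $X_y$ contains the divisor $\frac{p(m-1)}m\dv(s)$ for every non-zero $s\in H^0(X_y,M)$.
After replacing $p$ by a multiple, the same is true for $|p(P+E)|$.
Moreover, $P+E$ is big: for small $\epsilon>0$ it is the sum of
\begin{equation*}
(1-\epsilon)\big(P+E-\tfrac12f^*K_Y\big),\qquad \epsilon\big((m-1)(K_X+\Delta)+E\big)
\end{equation*}
and a positive multiple of $f^*K_Y$.
So we may assume that $|p(P+E)|$ is birational.

Let $\cJ=\cJ(X,\Delta+\frac1p|p(P+E)|)$ and $\cG=f_*(\cO_X(N+E)\otimes\cJ)$.
By the restriction theorem for multiplier ideals \cite[\S9.5]{La}, for $s$ as above we have
\begin{equation*}
\cJ\cdot\cO_{X_y}\supset\cJ\big(X_y,\Delta|_{X_y}+\tfrac{m-1}m\dv(s)\big)\supset\cO_{X_y}(-\dv(s)).
\end{equation*}
Hence the fibre of $\cG$ at a general $y$ is the whole of $H^0(X_y,M)$.
By Nadel vanishing and \cite[Lem.~4.3.10]{La}, for every morphism $\phi$ from $Y$ to a projective variety, the twist of $\phi_*\cG$ by a nef line bundle has no higher cohomology.

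We claim that $\cG\otimes\omega_Y^c$ is generically generated.
If $Y$ has maximal Albanese dimension, take for $\phi$ the Albanese map.
Then $\phi_*\cG$ is $IT^0$, so $\cG$ is generically generated by sections of finitely many twists $\cG\otimes\phi^*\alpha$.
We multiply them by non-zero sections of $\omega_Y^2\otimes\phi^*\alpha^{-1}$, which exist by Lemma \ref{lem:IT0}.
In the other case, take for $\phi$ the morphism given by $|rK_Y|$.
Then $\phi_*\cG\otimes\cO(d)$ is $0$-regular, hence globally generated, and the claim follows again.

Finally, we multiply by sections of $rK_Y$ that separate $y$ and $y'$.
We obtain sections of $M+E$ with arbitrary restrictions to $X_y$ and $X_{y'}$.
\end{proof}

We deduce a non-vanishing statement.
It is analogous to that of Koll\'ar for varieties with large fundamental group \cite{K2}.

\begin{lemm}\label{lem:nonvanishing}
Let $X$ be a smooth projective variety of general type with a $d$-tower.
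Then $H^0(X,\nu_dK_X+L)\neq0$ for every big line bundle $L$.
\end{lemm}

\begin{proof}
We use induction on the length of the tower.
After a modification, the tower starts with a fibration $X\to X_1$, and $L$ is $\Q$-linearly equivalent to an ample $\Q$-divisor plus an effective $\Q$-divisor with simple normal crossings.
We subtract from $L$ the integral part of the latter.
Then $L$ is still big, and $M=\nu_dK_X+L\sim_\Q\nu_d(K_X+\Delta)$ for a klt pair $(X,\Delta)$.
By induction, $M$ has a section on a very general fibre of $X\to X_1$.

If $X_1$ is of general type and dimension at most $d$, we apply Lemma \ref{lem:restriction}.
Otherwise, the direct image of $M$ on the Albanese variety of $X_1$ is non-zero.
It is $IT^0$, by Kawamata--Viehweg vanishing if $\nu_d=1$ and by Lemma \ref{lem:IT0} if $\nu_d\geq2$, so it has a section.
\end{proof}

The next lemma is the main tool of the paper.
We produce sections as traces of products, much as one does with Poincar\'e series in \cite{K2}.

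\begin{lemm}\label{lem:descent}
Let $X$ be a smooth projective variety of general type with a $d$-tower.
Let $D$ be an effective divisor and $c\geq0$ an integer such that $cK_X-D$ is pseudo-effective, and put
\begin{equation*}
\Phi(m)=(c+1)(m+2)+3\nu_d+1.
\end{equation*}
Let $\pi:X'\to X$ be a normal finite Galois cover, \'etale outside $D$, whose group $G$ is solvable of derived length at most $s$, with $s\geq1$.
Let $\wX$ be a resolution of $X'$.
If $|mK_{\wX}|$ is birational, then $|m'K_X+L|$ is birational for every $m'\geq\Phi^{\circ s}(m)$ and every pseudo-effective line bundle $L$.
\end{lemm}

\begin{proof}
Let $\mu:X_1\to X$ be a smooth model of an intermediate cover.
It has a $d$-tower by Lemma \ref{lem:heredity}.
The divisor $cK_{X_1}-\mu^*D$ is pseudo-effective, and the cover of $X_1$ induced by $X'$ is \'etale outside $\mu^*D$.
By induction on $s$, we may thus assume that $G$ is abelian and $s=1$.
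We may also assume that $D$ is reduced.

Write $\pi_*\cO_{X'}=\bigoplus_{\chi\in G^*}L_\chi^{-1}$.
Each $L_\chi$ is a line bundle, $\Q$-linearly equivalent to a combination of the components of $D$ with coefficients in $[0,1)$ \cite{Pa}.
Hence $K_X+D-L_\chi$ is big.
Put $T=(\nu_d+1)K_X+D$.
By Lemma \ref{lem:nonvanishing}, for {\em every} character $\chi$ there is a non-zero section $\sigma_\chi$ of $T-L_\chi$.
We view it as an eigensection of $\pi^*T$.
We also view the $m$-canonical forms of $\wX$ as sections of $\pi^*(m(K_X+D))$.

Choose a dense open set $U\subset X\setminus D$ such that, on $\pi^{-1}(U)$, no $\sigma_\chi$ vanishes and the $m$-canonical map is an injective morphism.
For $z\in\pi^{-1}(U)$, trivialize $T$ at $\pi(z)$ and let
\begin{equation*}
\tau_z=\sum_{\chi\in G^*}\frac{\sigma_\chi}{\sigma_\chi(z)}\in H^0(X',\pi^*T).
\end{equation*}
By orthogonality of characters, $z$ is the only point of its orbit at which $\tau_z$ does not vanish.
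Moreover, the sum of the $\tau_z$ over an orbit is a non-zero multiple of the invariant section $\sigma_1$.

Let $x\neq y$ be points of $U$ and let $x'$ lie over $x$.
Since $\sigma_1(x')\neq0$, there is $y'$ over $y$ with $\tau_{y'}(x')\neq0$.
Choose an $m$-canonical form $u$ with $u(x')\neq0$ and $u(y')=0$.
The product $\tau_{x'}\tau_{y'}u$ vanishes at every point over $x$ or $y$, except at $x'$.
Its trace is therefore a section of
\begin{equation*}
N=(m+2\nu_d+2)K_X+(m+2)D
\end{equation*}
that vanishes at $y$ and not at $x$.
So $|N|$ is birational.
For $m'\geq\Phi(m)$, the line bundle
\begin{equation*}
m'K_X+L-N-\nu_dK_X=(m'-\Phi(m)+1)K_X+(m+2)(cK_X-D)+L
\end{equation*}
is big.
By Lemma \ref{lem:nonvanishing}, $m'K_X+L-N$ has a section, and we are done.
\end{proof}

\section{Positive line bundles attached to a tower}
Since birationality of $|mK_X+L|$ can be checked after a modification of $X$, we fix the following notation for the rest of the paper.

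\begin{sett}\label{set:tower}
Let $X$ and $B$ be as in Theorem \ref{thmA}, with $X\to B$ a morphism.
Let $T_j\subset T_X$ be the saturated subsheaf tangent to the fibres of $X\to B_j$, so that $T_X=T_0\supset T_1\supset\cdots\supset T_\ell=0$.
We define the line bundles
\begin{equation*}
\Delta_j=\det(T_{j-1}/T_j)^*,\qquad\text{so that}\qquad K_X=\Delta_1+\cdots+\Delta_\ell.
\end{equation*}
If the $j$-th step is abelian, the generic fibre of $B_j\to B_{j-1}$ is birational to a torsor under an abelian variety $\cA_j$ over $\C(B_{j-1})$.
A zero-cycle of positive degree on the torsor gives a finite \'etale map $\xi_j$ from the torsor to $\cA_j$.
We spread out these objects over a dense open subset of $B_{j-1}$.
We enlarge the set $\Sigma$ of Lemma \ref{lem:heredity} so that, outside $\Sigma$, each $\xi_j$ is defined and \'etale on $B_j$.
The map $\xi_j$ gives a point $x_j\in\cA_j(\C(X))$.
Pulling back by $x_j$ identifies invariant $1$-forms on $\cA_j$, with coefficients in $\C(X)$, with rational sections of $(T_{j-1}/T_j)^*$.
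\end{sett}

\begin{lemm}\label{lem:psef}
Every $\Delta_j$ is pseudo-effective.
In particular, if $0\leq c_j\leq c$ for all $j$, then $cK_X-\sum c_j\Delta_j$ is pseudo-effective.
\end{lemm}

\begin{proof}
Only finitely many prime divisors of $X$ have image of codimension at least $2$ in $B_j$, and their valuations restrict to divisorial valuations of $\C(B_j)$.
So there is a smooth model $B'_j$ such that $g:X\dashrightarrow B'_j$ maps no divisor to codimension $\geq2$.
Let $\cF\subset T_{B'_j}$ be the foliation tangent to the fibres over $B_{j-1}$.
By \cite{CP}, the canonical class of a foliation on a projective manifold is pseudo-effective, unless there is a rational curve tangent to the foliation through a general point.
The steps are not uniruled, so $K_\cF$ is pseudo-effective, and hence so is $g^*K_\cF$.
Outside a subset of codimension $2$ in $X$, the map $g$ is a morphism into the locus where $\cF$ is a subbundle.
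There, its differential induces a generic isomorphism $T_{j-1}/T_j\to g^*\cF$.
Thus $\Delta_j-g^*K_\cF$ is effective.
\end{proof}

Assume now that the $j$-th step is abelian, and write $k=\C(B_{j-1})$ and $K=\C(X)$.
Let $R\subset K$ be the local ring of a prime divisor of $X$.
Choose a finite Galois extension $k'/k$ and a discrete valuation ring $R'$ of $K'=Kk'$ dominating $R$, such that $\cA_j$ extends to a semi-abelian scheme $\cS$ over $R'\cap k'$.
The latter ring is either $k'$ or a discrete valuation ring.
Let $\omega_\cS$ be the module of invariant $1$-forms of $\cS$.

\begin{lemm}\label{lem:integral}
We have $x_j^*\omega_\cS\subset(T_{j-1}/T_j)^*\otimes R'$.
\end{lemm}

\begin{proof}
Let $\partial$ be a derivation of $R$ that vanishes on $k$.
We check that its extension to $K'$ preserves $R'$.
If $k\subset R$, this holds because $R'$ is unramified over $R$.
Otherwise $k$ contains an element $uz^e$, where $u$ is a unit of $R$, $z$ is a uniformizer and $e>0$.
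Then $\partial z/z=-\partial u/(eu)\in R$.
So $\partial$ is logarithmic, and it preserves every finite extension of discrete valuation rings.

The base change of $\cS$ to $R'$ is the identity component of the N\'eron model.
Hence $nx_j$ extends to a morphism $\Spec R'\to\cS$ for some $n>0$.
Since $\partial$ vanishes on $k'$, we obtain $n\langle x_j^*\eta,\partial\rangle=\langle(nx_j)^*\eta,\partial\rangle\in R'$ for every $\eta\in\omega_\cS$.
\end{proof}

The use of modular forms to construct relative pluricanonical forms is classical (see \cite{Ue}).
We need it for the bundles $\Delta_j$, with some control on the monodromy.

\begin{lemm}\label{lem:modular}
For every $g$ there are integers $w$ and $r$ with the following property.
If the $j$-th step is an abelian variety of dimension $g$, then there are $s_1,\ldots,s_r\in H^0(X,w\Delta_j)$, with $s_1\neq0$, such that:
\begin{itemize}
\item[1)] the local system $H_1(\cA_j,\Z)$, pulled back to a dense open subset of $X$, extends to $X\setminus\Supp\dv(s_1)$;
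\item[2)] if the ratios $s_i/s_1$ are constant on an irreducible variety $F$ mapping to a suitable dense open subset of $X$, then the monodromy of $\cA_j$ on $F$ is a finite group of automorphisms of a fibre, and $\cA_j$ becomes constant on the corresponding cover of $F$.
\end{itemize}
\end{lemm}

\begin{proof}
By Zarhin's trick, $Z=(\cA_j\times\widehat{\cA}_j)^4$ has a principal polarization over $k$.
A polarization $\cA_j\to\widehat{\cA}_j$ extends to an isogeny of semi-abelian models, which is \'etale because the residue characteristic is zero.
This identifies $\det\omega_Z$ with $(\det\omega_{\cA_j})^8$, compatibly with the lattices given by semi-abelian models.

Choose Siegel cusp forms $\varphi_1,\ldots,\varphi_r$ of genus $8g$ and of the same weight $w/8$ that embed the coarse moduli space in $\mathbf P^{r-1}$.
We order them so that $\varphi_1(Z)\neq0$.
The value of a modular form on a semi-abelian scheme with principally polarized generic fibre is integral, and a cusp form vanishes at the fibres that are not abelian varieties \cite[Ch.~V]{FC}.
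Thus $\varphi_i(Z)\in(\det\omega_\cS)^w$ for every $R$ as above.
By Lemma \ref{lem:integral}, $s_i=x_j^*\varphi_i(Z)$ is a regular section of $w\Delta_j$.

Suppose that $s_1$ does not vanish along the divisor of $R$.
Then $\varphi_1(Z)$ generates $(\det\omega_\cS)^w$, so $\cS$ is an abelian scheme.
Moreover, $x_j^*$ maps $\omega_\cS\otimes R'$ isomorphically onto $(T_{j-1}/T_j)^*\otimes R'$.
The inertia group of $R'$ over $R$ acts on the special fibre of $\cS_{R'}$, and this isomorphism is equivariant, since it is generically defined over $K$.
So inertia acts trivially on the cotangent space of the special fibre, and hence on the special fibre itself.
It therefore acts trivially on the torsion points of $\cA_j$ (compare \cite{ST}).
The local monodromy around the divisor is thus trivial, which proves 1).

In 2), the principally polarized abelian scheme $Z$ has constant moduli on $F$.
Its monodromy is then a finite group of automorphisms of a fibre, and $Z$ is constant on the corresponding cover.
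Both properties pass to its factor $\cA_j$.
\end{proof}

\section{Elliptic case}
We start with the situation to which both cases of Theorem \ref{thmA} will be reduced.

\begin{lemm}\label{lem:constant}
In Setting \ref{set:tower}, assume that the tower of $B$ is a $d'$-tower.
Let $V$ be a smooth projective variety of general type and let $V\to B$ be generically finite onto its image, which is not contained in $\Sigma$.
Assume that every $\cA_j$ becomes constant over a dense open subset of $V$.
Then $|(e_{d'}+2\nu_{d'}+2)K_V|$ is birational.
\end{lemm}

\begin{proof}
Fix isomorphisms of the pull-backs of the $\cA_j$ with constant abelian varieties $A_j$.
The maps $\xi_j$ then give a morphism $f:V\to\prod A_j$.
Let $W$ be a component of a very general fibre of $V\to f(V)$.
It is of general type, and it has the tower given by Lemma \ref{lem:heredity}.

Suppose that the $j$-th step of $B$ is abelian.
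A general fibre of $W\to W_{j-1}$ lies over a single point $b\in B_{j-1}$.
The isomorphism $\cA_{j,b}\simeq A_j$ is constant along this fibre, by rigidity.
Since $f$ is constant on $W$ and $\xi_j$ is \'etale, the fibre is mapped to a point of $B_j$.
So the $j$-th step of $W$ is a point.

All the remaining steps of $W$ are of general type.
By Lemma \ref{lem:restriction} and induction on the number of steps, $|e_{d'}K_W|$ is birational.
By Lemma \ref{lem:nonvanishing}, $|(\nu_{d'}+1)K_W|\neq\emptyset$.
We conclude by Lemma \ref{lem:albanese}.
\end{proof}

\begin{theo}\label{thm:elliptic}
Theorem \ref{thmA} holds for $d=1$, with $m(1)=251$.
\end{theo}

\begin{proof}
All the steps have maximal Albanese dimension, so we have a $0$-tower.
Let $J$ be the set of indices of the elliptic steps.
For $j\in J$, choose an equation
\begin{equation*}
\cA_j:\ y^2=4x^3-a_jx-b_j,\qquad a_j,b_j\in\C(B_{j-1}),
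\end{equation*}
and let $\delta_j=a_j^3-27b_j^2$ and $\eta_j=dx/y$.
The expressions $b_j\eta_j^6$ and $\delta_j\eta_j^{12}$ are modular forms, so they are integral on semi-abelian models.
By Lemma \ref{lem:integral}, they define sections of $6\Delta_j$ and $12\Delta_j$.
Let $D$ be the sum of the divisors of all these sections, omitting those with $b_j=0$.
By Lemma \ref{lem:psef}, $18K_X-D$ is pseudo-effective.

Let $X'$ be the normalization of $X$ in the field obtained by adjoining the elements $\delta_j^{1/12}$ and $b_j^{1/2}$, for $j\in J$.
It is an abelian cover.
It is \'etale outside $D$, where $\delta_j$ is locally a unit times a twelfth power, and $b_j$, if non-zero, is locally a unit times a sixth power.
On $X'$ we have the rational functions
\begin{equation*}
u_j=a_j\,\delta_j^{-1/3},\qquad z_j=b_j^{1/2}\,\delta_j^{-1/4},\qquad\text{with}\qquad u_j^3-27z_j^4=1.
\end{equation*}
Let $C$ be the curve of genus $3$ defined by this equation.
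We take a resolution $\wX$ of $X'$ on which the $(u_j,z_j)$ define a morphism to $C^J$, and a smooth model $\wX\to Y$ of its Stein factorization.
Then $Y$ is a point, or is of general type and maximal Albanese dimension.

Over $\C(X')$, the curve $\cA_j$ is isomorphic to $y^2=4x^3-u_jx-z_j^2$.
So all the $\cA_j$ are constant on a very general fibre $F$ of $\wX\to Y$, and $|11K_F|$ is birational by Lemma \ref{lem:constant}.
By Lemma \ref{lem:restriction}, $|11K_{\wX}|$ is birational.
We apply Lemma \ref{lem:descent} with $c=18$ and $s=1$, and we get the bound $\Phi(11)=19\cdot13+4=251$.
\end{proof}

\section{General case}
In higher dimension we use two covers.
The first one produces a fibration along which the moduli of the abelian steps are constant, and the second one kills the monodromy on its fibres.

\begin{theo}\label{thm:general}
Theorem \ref{thmA} holds for every $d$.
\end{theo}

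\begin{proof}
We are in Setting \ref{set:tower}, and $B$ has a $d$-tower.
All the constants below depend only on $d$.
Let $J$ be the set of indices of the steps of type (iii), and for $j\in J$ let $s_{j,i}$ be the sections given by Lemma \ref{lem:modular}.
Put $t_{j,i}=s_{j,i}/s_{j,1}$ and
\begin{equation*}
D=\sum_{j\in J}\Big(\dv(s_{j,1})+\sum_i\dv(s_{j,i}^6-s_{j,1}^6)\Big),
\end{equation*}
where $i$ runs over the indices for which $t_{j,i}$ is not constant.
Then $D\sim\sum c_j\Delta_j$, with all the $c_j$ bounded by a constant $c$.
By Lemma \ref{lem:psef}, $cK_X-D$ is pseudo-effective.

Let $X'\to X$ be the abelian cover obtained by adjoining the square roots of $t_{j,i}^6-1$, for the same indices.
It is \'etale outside $D$, and it maps rationally to a product of copies of the genus $2$ curve $v^2=t^6-1$.
As before, we take a smooth model $\wX\to Y$ of the Stein factorization of this map, where $\wX$ is a resolution of $X'$.
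Then $Y$ is a point, or is of general type and maximal Albanese dimension.
Let $F$ be a very general fibre.

\medskip
\textbf{Claim.} There is a constant $m_1$ such that $|mK_F|$ is birational for $m\geq m_1$.

\begin{proof}[Proof of the claim]
The variety $F$ is of general type and has a $d$-tower, by Lemma \ref{lem:heredity}.
Let $D_F$ be the pull-back of $D$.
Since $K_{\wX/X}$ is effective and $F$ is very general, $cK_F-D_F$ is pseudo-effective.

The functions $t_{j,i}$ are constant on $F$.
By Lemma \ref{lem:modular}, the monodromy of $\cA_j$ on $F$ is a finite group $G_j$ of automorphisms of a fibre.
As $F$ passes through a very general point of $\wX$, we may take this fibre to be very general, so $G_j$ is solvable.
It embeds in $\GL_{2d}(\Z)$, so its order is bounded, by Minkowski's theorem.
Hence the total monodromy group $G\subset\prod_{j\in J}G_j$ is solvable, of derived length at most a constant $s$.

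Let $F'\to F$ be the corresponding Galois cover and let $\wF$ be a resolution of $F'$.
By Lemma \ref{lem:modular}, this cover is \'etale outside $D_F$, and all the $\cA_j$ are constant over a dense open subset of $\wF$.
By Lemma \ref{lem:constant}, $|(e_d+2\nu_d+2)K_{\wF}|$ is birational.
Lemma \ref{lem:descent} now gives the claim, with $m_1=\Phi^{\circ s}(e_d+2\nu_d+2)$.
\renewcommand{\qedsymbol}{}
\end{proof}

Since $m_1\geq e_d$, Lemma \ref{lem:restriction} shows that $|m_1K_{\wX}|$ is birational.
Applying Lemma \ref{lem:descent} to $X'\to X$, we obtain the theorem with $m(d)=\Phi(m_1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Part (1) is a special case of Theorem \ref{thm:elliptic}.

For (2), consider a step that is an irregular non-ruled surface, neither abelian nor of general type.
Either its Albanese image is a curve, or it has maximal Albanese dimension and Kodaira dimension one.
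Accordingly, its Albanese fibration or its Iitaka fibration has base and fibres of positive genus.
These fibrations are canonical, so we can replace the step by two steps that are curves of positive genus.

It remains to see that a finite group of automorphisms of an abelian surface $A$ is solvable.
A non-solvable finite subgroup of $\GL_2(\C)$ contains the binary icosahedral group, and hence an element of $\SL_2(\C)$ of order $5$.
Its trace on $H^1(A,\Z)$ would be $2(\zeta+\zeta^{-1})$ for a primitive fifth root of unity $\zeta$, which is not an integer.
\end{proof}

\begin{rema}\label{rem:limits}
One would like to have an absolute bound for every variety of general type with a $0$-tower.
We do not know whether this holds.
The bound on the dimension in (iii) is used to control the weight of the modular forms and the derived length of the monodromy.
Solvability is used in Lemma \ref{lem:descent}, where it matters that a non-zero eigensection generates its eigensheaf generically.
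We do not know either whether K3 surfaces can be allowed as steps, and we say nothing about the Iitaka fibration when $X$ is not of general type.
\end{rema}

Our last example shows that Corollary \ref{corB} applies to varieties whose Albanese map has to be iterated as many times as possible.

\begin{exam}
Let $B_1$ be an elliptic curve.
Given $B_j$, choose a very ample line bundle $L_j$ on it, and let $B_{j+1}\to B_j$ be the Weierstrass fibration defined by general sections of $4L_j$ and $6L_j$.
Then $B_{j+1}$ is smooth and its canonical divisor is nef.
Let $n\geq2$ and let $X\to B_n$ be a double cover, branched along a smooth divisor in $|2H|$, with $H$ very ample.
Then $K_X$ is ample.

The first higher direct image of $\cO_{B_{j+1}}$ on $B_j$ is $L_j^{-1}$.
Together with Kodaira vanishing, this shows that for $i\leq n-2$ a general fibre of $X\to B_i$ has irregularity one, and that its Albanese map is the map to the corresponding fibre of $B_{i+1}\to B_i$.
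So the Albanese fibres of $X$, their Albanese fibres, and so on, have dimensions $n-1,n-2,\ldots,0$, and iterating Lemma \ref{lem:albanese} gives only a bound linear in $n$.
By Theorem \ref{thm:elliptic}, the bound $251$ holds for every variety of general type that is generically finite over $B_n$, whatever the degree of the cover and the singularities of its branch locus.
\end{exam}

\end{document}
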